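\documentclass[envcountsame]{llncs}
\usepackage{amsmath, amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\CLS}{\mathcal{CLS}}

\begin{document}
\title{Local Minima of Quadratic Programs: \\ One Negative Eigenvalue Is Easy, Two Are Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Minimizing a quadratic function over a polytope becomes $\mathcal{NP}$-hard as soon as its Hessian has one negative
eigenvalue. We determine the corresponding threshold for local minimization. With one negative eigenvalue, we compute an
exact local minimizer in polynomial time, by a binary search along a monotone path of solutions of convex programs. With two
negative eigenvalues, finding a local minimizer is $\mathcal{NP}$-hard and finding a KKT point is $\CLS$-complete, even over
a box. Further, the KKT problem stays $\CLS$-complete for a linear objective minus two squares, and for bilinear programs of
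rank two. Thus Nash equilibria of common-interest games on polytopes are easy to find at rank one and $\CLS$-complete at rank
two.
\end{abstract}

\section{Introduction}
A quadratic program (QP) asks for a minimizer of $x^TQx+c^Tx$ over a polytope. The standard measure of its distance from
convexity is the number of negative eigenvalues of $Q$. For global minimization the role of this number has long been known.
Convex QPs are solvable in polynomial time \cite{ktk}, while Pardalos and Vavasis \cite{pv1} proved that one negative
eigenvalue makes the problem $\mathcal{NP}$-hard.

For non-convex programs one usually settles for a local minimizer, or for a Karush-Kuhn-Tucker (KKT) point. Testing whether a
given point is a local minimizer is co-$\mathcal{NP}$-hard \cite{mk,ps}. The complexity of finding {\em some} local minimizer
was on the 1992 list of open questions of Pardalos and Vavasis \cite{pv2}. Ahmadi and Zhang \cite{az} showed that this is
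$\mathcal{NP}$-hard too. Fearnley, Goldberg, Hollender and Savani \cite{qp} showed that finding a KKT point is complete for the
class $\CLS$ \cite{dp}, which equals $\mathcal{PPAD}\cap\mathcal{PLS}$ \cite{gd}.

Neither of these theorems bounds the number of negative eigenvalues. On the positive side, Vavasis \cite{va1} approximates the
global minimum when this number is fixed, and Ye \cite{ye} approximates a KKT point of any QP. Both algorithms are polynomial
in $1/\epsilon$ rather than $\log(1/\epsilon)$, so they do not yield exact solutions in polynomial time. Exact local
minimizers can be computed for special structures such as separable knapsack problems \cite{va2}. This leaves the question of
\cite{pv2} open in the regime of \cite{pv1}: {\em how many negative eigenvalues does it take to make local minimization hard?}

A similar question has been studied for bimatrix games. Adsul, Garg, Mehta and Sohoni \cite{agms} solve a rank-$1$ game by
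replacing the linear form responsible for the non-convexity with a free parameter $\lambda$. The solutions of the resulting
family of linear programs form a path on which $\lambda$ is monotone. The equilibria are the points where this path meets a
hyper-plane, and binary search finds one of index $+1$. Mehta \cite{me} later proved that games of constant rank are
$\mathcal{PPAD}$-hard.
\\ \\
\noindent{\bf Our contributions.}
We show that the answer to the above question is exactly two. In the following table, $k$ is the bound on the number of
negative eigenvalues, and the entries in bold are proved here.

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Task & \ $k=0$\ \ & $k=1$ & any $k\geq 2$\\ \hline
Global minimizer\ \ & polynomial & \ $\mathcal{NP}$-hard \cite{pv1}\ \ & $\mathcal{NP}$-hard\\
Local minimizer & polynomial & {\bf polynomial} & {\bf $\mathcal{NP}$-hard}\\
KKT point & polynomial & {\bf polynomial} & \ {\bf $\CLS$-complete}\ \ \\ \hline
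\end{tabular}
\end{center}

In Section \ref{path} we carry the idea of \cite{agms} over to a QP with one negative eigenvalue. The KKT points are the
intersections of a monotone path with a hyper-plane, and the crossings in one of the two directions are local minimizers. In
Section \ref{algo} we find such a point exactly (Theorem \ref{th1}). No non-degeneracy is assumed, since degenerate points are
the very source of hardness in \cite{az,mk}.

With two negative eigenvalues the parameter ranges over a plane. In Section \ref{two} we show that an arbitrary network of
rectified linear gates can be evaluated on this plane without creating a third negative eigenvalue. This gives
$\mathcal{NP}$-hardness for local minimizers (Theorem \ref{th2}). In Section \ref{kkt} it gives $\CLS$-completeness for KKT
points (Theorem \ref{th3}), and we then move the whole convex part of the objective into linear constraints. What remains is a
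concave objective with a Hessian of rank two, or a bilinear objective of rank two. These theorems imply the hardness results
of \cite{az} (apart from strong $\mathcal{NP}$-hardness) and \cite{qp}, with the least possible number of negative eigenvalues.
The ingredients taken from earlier work are listed at the ends of Sections \ref{algo} and \ref{kkt}.

\section{Quadratic Programs and Local Minima}\label{path}
\subsection{Preliminaries}
{\bf Notations.} For $a\in\R$, let $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. The Euclidean norm of a vector $x$ is $|x|$.

A QP consists of a function $f(x)=x^TQx+c^Tx$, with $Q$ symmetric, and a non-empty bounded polytope $P=\{x\ |\ Ax\leq b\}$.
All data are rational, of total bit length $\mathcal L$. A point $x\in P$ is a {\em local minimizer} if $f(x)\leq f(y)$ for all
$y\in P$ near $x$. It is a {\em KKT point} if it minimizes $\nabla f(x)^Ty$ over $y\in P$. Every local minimizer is a KKT
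point, and for convex $f$ every KKT point is a global minimizer.

We use the following standard facts.
\begin{itemize}
\item[$F_1$.] An exact rational minimizer of a convex QP is computable in polynomial time \cite{ktk}.
\item[$F_2$.] A feasible rational linear system has a solution of polynomial bit length, and a finite optimal value of a
linear program has polynomial bit length \cite{sch}.
\item[$F_3$.] Symmetric Gaussian elimination writes $Q=\sum_j\gamma_j\beta_j\beta_j^T$ in polynomial time, with rational
$\gamma_j$ and linearly independent rational vectors $\beta_j$. The number of negative $\gamma_j$ equals the number of
negative eigenvalues of $Q$. This number is at most $k$ if $Q$ is positive semidefinite on a subspace of codimension $k$.
\end{itemize}

\subsection{The Parameter Space and the Monotone Path}
Suppose that $Q$ has exactly one negative eigenvalue. By $F_3$, $f(x)=f_0(x)-\gamma(\beta^Tx)^2$, where $f_0$ is a convex
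quadratic and $\gamma>0$. For $\lambda\in\R$, consider the convex program
\begin{equation}\label{cp}
CP(\lambda):\qquad \min_{x\in P}\ f(x)+\gamma(\lambda-\beta^Tx)^2\ =\ \min_{x\in P}\ f_0(x)-2\gamma\lambda\,\beta^Tx+\gamma\lambda^2 .
\end{equation}
Let $\varphi(\lambda)$ be its value and $OPT(\lambda)$ its set of minimizers. Let
$\mathcal N=\{(\lambda,x)\ |\ x\in OPT(\lambda)\}$, and let $H$ be the hyper-plane $\lambda=\beta^Tx$.

\begin{lemma}\label{le_loc}
\begin{enumerate}
\item A point $x\in P$ is a KKT point iff $(\beta^Tx,x)\in\mathcal N$.
\item If $\lambda$ is a local minimizer of $\varphi$, then every $x\in OPT(\lambda)$ is a local minimizer of $f$ on $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\lambda=\beta^Tx$, the convex objective of (\ref{cp}) has the same gradient at $x$ as $f$. This gives the first part.

For the second part, the function $\mu\mapsto f(x)+\gamma(\mu-\beta^Tx)^2$ is at least $\varphi(\mu)$, with equality at
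$\mu=\lambda$. So it has a local minimum at $\lambda$, which forces $\lambda=\beta^Tx$ and $\varphi(\lambda)=f(x)$. For
$y\in P$ near $x$, we get $f(y)\geq\varphi(\beta^Ty)\geq\varphi(\lambda)=f(x)$. \qed
\end{proof}

The function $\varphi(\lambda)-\gamma\lambda^2$ is a minimum of affine functions. Hence it is concave, and $-2\gamma\beta^Tx$
is a supergradient of it for every $(\lambda,x)\in\mathcal N$. In particular $\beta^Tx$ does not decrease as $\lambda$ grows,
and the image of $\mathcal N$ in the $(\lambda,\beta^Tx)$-plane is a monotone path. An arbitrary point of $\mathcal N\cap H$
is not good enough for us.

\begin{example}\label{ex}
Let $f(x)=-x^2$ on $P=[0,1]$, with $\gamma=\beta=1$. Then $OPT(\lambda)$ is $\{0\}$, $[0,1]$ or $\{1\}$ according as
$\lambda$ is negative, zero or positive. The path touches $H$ at $(0,0)$ without crossing it, and $x=0$ is a KKT point that is
not a local minimizer. It crosses $H$ at $(1,1)$. \qed
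\end{example}

Next we isolate the parameter values at which such things may happen. Fix an integer $R>\max_{x\in P}|\beta^Tx|$ of polynomial
bit length. For a set $I$ of rows of $A$, let $S_I$ be the polyhedron of all $(\lambda,x,y)$ with $|\lambda|\leq R+1$ and
\[
\nabla f_0(x)-2\gamma\lambda\beta+A^Ty=0,\quad Ax\leq b,\quad y\geq0,\quad A_ix=b_i\ \ \forall i\in I,\quad y_i=0\ \ \forall i\notin I .
\]
For $|\lambda|\leq R+1$, we have $x\in OPT(\lambda)$ iff $(\lambda,x,y)\in S_I$ for some $I$ and $y$. Let $\Lambda_I$ and
$\Lambda_I^H$ be the projections of $S_I$ and $S_I\cap H$ on the $\lambda$-axis. They are closed intervals or empty. Call
$\lambda$ {\em special} if it is an endpoint of one of them. There are finitely many special values. By $F_2$, we can compute
an integer $\Delta$ of polynomial bit length such that each of them is a rational with denominator at most $\Delta$.

\begin{proposition}\label{pr_sign}
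Let $J\subset(-R-1,R+1)$ be an open interval with no special value. Then $\varphi$ is differentiable on $J$, with
$\varphi'(\lambda)=2\gamma(\lambda-\beta^Tx)$ for every $x\in OPT(\lambda)$. Moreover, $\varphi'$ is negative throughout $J$,
zero throughout $J$, or positive throughout $J$.
\end{proposition}
\begin{proof}
Some $\Lambda_I$ meets $J$, and it contains $J$ because it has no endpoint there. Since $S_I$ is convex, on each closed
subinterval of $J$ we may select $x(\lambda)\in OPT(\lambda)$ as an affine function of $\lambda$. A concave function with a
continuous selection of supergradients is continuously differentiable, and its supergradient is unique. This proves the
formula and the continuity of $\varphi'$.

Suppose $\varphi'(\lambda_0)=0$ for some $\lambda_0\in J$. Then $\lambda_0\in\Lambda_{I'}^H$ for some $I'$. As before
$J\subseteq\Lambda_{I'}^H$, so $\varphi'$ vanishes on $J$. If there is no such $\lambda_0$, the sign is constant by
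continuity. \qed
\end{proof}

\section{One Negative Eigenvalue: A Polynomial Time Algorithm}\label{algo}
Fix an integer $p$ of polynomial size with $2^p>2\Delta^2$. A {\em probe} is an odd multiple of $2^{-p}$. Its denominator
exceeds $\Delta$, so no probe is special. The algorithm of Table \ref{tab} runs a binary search on the probes.

\begin{table}[!hbt]
\begin{center}
\begin{tabular}{|l|}\hline
{\bf LocalMin}$(f,P)$\\
\hspace{15pt}$\lambda_1\leftarrow -R-2^{-p}$; $\lambda_2\leftarrow R+2^{-p}$;\\
\hspace{15pt}{\bf while} some probe lies strictly between $\lambda_1$ and $\lambda_2$\\
\hspace{30pt}$\lambda\leftarrow$ a median such probe; $x\leftarrow$ a point of $OPT(\lambda)$;\\
\hspace{30pt}{\bf if} $\lambda=\beta^Tx$ {\bf then return} $x$;\\
\hspace{30pt}{\bf if} $\lambda<\beta^Tx$ {\bf then} $\lambda_1\leftarrow\lambda$ {\bf else} $\lambda_2\leftarrow\lambda$;\\
\hspace{15pt}{\bf endwhile}\\
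\hspace{15pt}$\lambda^*\leftarrow$ the rational in $(\lambda_1,\lambda_2)$ with denominator at most $\Delta$;\ \ \\
\hspace{15pt}{\bf return} a point of $OPT(\lambda^*)$;\\ \hline
\end{tabular}
\end{center}
\caption{LocalMin Algorithm}\label{tab}
\end{table}

\begin{theorem}\label{th1}
If $Q$ has at most one negative eigenvalue, then an exact local minimizer of $f$ on $P$ is computable in time
poly$(\mathcal L)$.
\end{theorem}
\begin{proof}
The convex case is $F_1$. Otherwise we run {\em LocalMin}. Suppose it returns from within the loop. By Proposition
\ref{pr_sign}, $\varphi$ is then constant near the probe $\lambda$. So $\lambda$ is a local minimizer of $\varphi$, and Lemma
\ref{le_loc} applies.

Suppose the loop ends. The inequalities $\varphi'(\lambda_1)<0<\varphi'(\lambda_2)$ hold initially by the choice of $R$, and
each iteration preserves them. By Proposition \ref{pr_sign}, there is a special value in $(\lambda_1,\lambda_2)$. Since
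$\lambda_2-\lambda_1=2^{1-p}<1/\Delta^2$, it is the only rational in this interval with denominator at most $\Delta$. So
$\lambda^*$ is well defined, and it is the only special value there. By Proposition \ref{pr_sign} again, the continuous
function $\varphi$ decreases on $[\lambda_1,\lambda^*]$ and increases on $[\lambda^*,\lambda_2]$. Hence Lemma \ref{le_loc}
applies to $\lambda^*$.

There are $O(p+\log R)$ iterations, and each solves one convex QP of polynomial size. The number $\lambda^*$ is found in
polynomial time by continued fractions \cite{sch}. \qed
\end{proof}

\subsubsection{Comparison with Earlier Approaches.}
Treating the negative directions as parameters is classical in global optimization \cite{ktt,va1}, where the whole parameter
range has to be examined. The search for a single crossing of the path with $H$ is the idea of \cite{agms}. There any point of
the intersection is a solution, whereas here touching points must be avoided (Example \ref{ex}). The choice of probes achieves
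this. A related one-dimensional search finds local optima of bilevel linear programs with one upper-level variable \cite{sc}.

\section{Two Negative Eigenvalues}\label{two}
\subsection{Networks as Quadratic Programs}
A {\em network} has an input $\lambda\in\R^2$ and gates $1,\dots,m$. Gate $i$ has a rational affine function $a_i$ of
$\lambda,u_1,\dots,u_{i-1}$, and sets $u_i=a_i^+$. The output is a rational affine function $o$ of $\lambda$ and $u$. In the
exact evaluation at $\lambda$, let $a_i^*$ be the value of $a_i$ and $V(\lambda)$ the value of $o$. Networks can compute
$\max$, $\min$ and absolute values, since $\max(x,y)=x+(y-x)^+$.

Let $W\geq2$ be an integer bounding the sum of the absolute values of the coefficients, including the constant, of each $a_i$
and of $o$. Put $K=(2W)^{m+1}$ and $\delta=1/(24W^2)$. Now regard $\lambda$, $u$ and new variables $v_1,\dots,v_m$ as
independent, write $z=(\lambda,u,v)$, and define
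\begin{equation}\label{energy}
E(z)=\sum_{i=1}^m\delta^i\Big[(u_i-a_i)^2+(v_i+a_i)^2-a_i^2\Big].
\end{equation}
Each gate brings its own concave term $-a_i^2$. The first part of the next lemma says that the convex terms of the earlier
gates absorb it, except in the two input directions.

\begin{lemma}\label{le_energy}
\begin{enumerate}
\item The homogeneous quadratic part of $E$ is at least $\frac14\sum_i\delta^i(u_i^2+v_i^2)-\frac14|\lambda|^2$.
\item For $u,v\geq0$, we have $E(z)\geq\delta^m\sum_i(u_i-a_i^+)^2$. If $u_i=a_i^+$ and $v_i=a_i^-$ for all $i$, then
$E(z)=0$.
\item If $|u_i-a_i^+|\leq e$ for all $i$, then $|a_i-a_i^*|+e\leq Ke$ for all $i$, and $|o-V(\lambda)|\leq Ke$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, we may drop the constants of the $a_i$. We have the identity
\[
(u-a)^2+(v+a)^2-a^2=\tfrac12(u^2+v^2)+\tfrac12(u-2a)^2+\tfrac12(v+2a)^2-3a^2 .
\]
By Cauchy-Schwarz, $a_i^2\leq W^2(|\lambda|^2+\sum_{j<i}u_j^2)$. Since $\sum_{i>j}\delta^i\leq2\delta^{j+1}$,
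\[
3\sum_i\delta^ia_i^2\ \leq\ 6W^2\delta\Big(|\lambda|^2+\sum_j\delta^ju_j^2\Big)\ =\ \tfrac14\Big(|\lambda|^2+\sum_j\delta^ju_j^2\Big),
\]
and the bound follows.

For the second part, the $i^{th}$ bracket in (\ref{energy}) equals $(u_i-a_i^+)^2+(v_i-a_i^-)^2+2u_ia_i^-+2v_ia_i^+$.

For the third part, let $e_i$ be the largest deviation of $u_1,\dots,u_i$ from their exact values, with $e_0=0$. Then
$|a_i-a_i^*|\leq We_{i-1}$ and $e_i\leq We_{i-1}+e$. So $e_i\leq W^ie$, and both bounds follow. \qed
\end{proof}

\subsection{Local Minimizers}
\begin{theorem}\label{th2}
Given a quadratic form with at most two negative eigenvalues, it is $\mathcal{NP}$-hard to find a point within
$\ell_\infty$-distance less than $1/2$ of a local minimizer of it on the unit box.
\end{theorem}
\begin{proof}
We reduce from satisfiability. Given a CNF formula on $n$ variables, we build a network without constant terms. Let
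\[
\tau=\lambda_1+\lambda_2,\qquad y_1=\lambda_1,\qquad y_{j+1}=\min(\tau,\ 3y_j,\ 3\tau-3y_j).
\]
Give the $j^{th}$ variable the value $y_j$ and its negation the value $\tau-y_j$. Let $\sigma$ be the minimum over the clauses
of the largest value of a literal in the clause. The output is $V=13\tau-24\sigma$.

\begin{claim}
If the formula is unsatisfiable, then $V(\lambda)\geq\tau$ for all $\lambda\geq0$. Otherwise $V(\lambda)\leq-3$ for some
$\lambda\geq0$ with $\tau=1$.
\end{claim}
\begin{proof}
Set variable $j$ to true iff $y_j>\tau/2$. Every literal of a falsified clause has value at most $\tau/2$. So
$\sigma\leq\tau/2$ in the first case.

Given a satisfying assignment, take $\tau=1$ and $y_{n+1}=0$. Going backwards, put $y_j=1-y_{j+1}/3$ if variable $j$ is true,
and $y_j=y_{j+1}/3$ otherwise. These numbers satisfy the recursion. Every true literal has value at least $2/3$, so
$\sigma\geq2/3$. \qed
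\end{proof}

Let $\epsilon=\delta^m/K^2$, and consider the quadratic form $E+\epsilon\tau o=z^TQz$. Write $\tau=t^Tz$. Call $\xi$ {\em
critical} if, for some index set $I$, there is a $z\geq0$ supported in $I$ such that $t^Tz=1$ and $Qz\geq\xi t$, with equality
in the coordinates of $I$. For fixed $I$ this is a linear system in $(z,\xi)$. Any two of its solutions $(z,\xi)$ and
$(z',\xi')$ satisfy $\xi=z'^TQz=\xi'$. By $F_2$, critical values therefore have polynomial bit length. So we can compute a
non-critical $\xi\in(0,\epsilon/2]$, namely the reciprocal of a large enough integer. Our instance is
\[
q(z)=E(z)+\epsilon\tau o-\xi\tau^2 \quad\mbox{ on the unit box.}
\]
On the subspace $\lambda=0$ we have $q=E$, which is positive definite there by Lemma \ref{le_energy}. By $F_3$, $q$ has at
most two negative eigenvalues.

Suppose the formula is unsatisfiable. For $z\geq0$, let $e=\max_i|u_i-a_i^+|$. By Lemma \ref{le_energy} and the claim,
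\[
q(z)\ \geq\ \delta^me^2+\epsilon\tau(\tau-Ke)-\xi\tau^2\ =\ \epsilon(K^2e^2-Ke\tau+\tau^2)-\xi\tau^2\ \geq\ \epsilon\tau^2/4 .
\]
If $\tau=0$ then $\lambda=0$. Hence $q(z)>0$ for every non-zero $z\geq0$. Shrinking such a $z$ decreases $q$, so the origin is
the only local minimizer.

Suppose the formula is satisfiable. The exact evaluation at the input of the claim gives a $z\geq0$ with $q(z)<0$. Its small
multiples show that the origin is not a local minimizer. Let $z\neq0$ be a local minimizer with all coordinates below $1$. Then
$\nabla q(z)\geq0$, with equality on the support of $z$, and so $q(z)=0$. This forces $\tau>0$, and $z/\tau$ shows that $\xi$
is critical, a contradiction. Thus every local minimizer has a coordinate equal to $1$.

The given point is therefore within $\ell_\infty$-distance less than $1/2$ of the origin iff the formula is unsatisfiable.
\qed
\end{proof}

\begin{remark}
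Since $q$ is homogeneous, the box may be scaled. So in dimension $d$ it is hard even to get within Euclidean distance $c^d$ of
a local minimizer, for any constant $c$, as in \cite{az}. The proof also shows that testing local minimality is
co-$\mathcal{NP}$-hard with two negative eigenvalues.
\end{remark}

\section{KKT Points, Concave Programs and Bilinear Programs}\label{kkt}
Our goal in this section is the following.

\begin{theorem}\label{th3}
Finding a KKT point is $\CLS$-complete for each of the following classes of QPs.
\begin{enumerate}
\item The feasible set is a box and $Q$ has at most two negative eigenvalues.
\item The objective is a linear function minus $\lambda_1^2+\lambda_2^2$, where $\lambda_1,\lambda_2$ are two of the
variables.
\item The feasible set is a product of two polytopes, and the objective is a linear function minus
$2(\lambda_1\mu_1+\lambda_2\mu_2)$. Here $\lambda_1,\lambda_2$ are variables of the first polytope and $\mu_1,\mu_2$ of the
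second.
\end{enumerate}
\end{theorem}

We rely on two results of \cite{gd}. First, finding an approximate KKT point of a smooth function over a polytope, with the
precision given in binary, is in $\CLS$. Second, the following promise problem is $\CLS$-hard. The input consists of rationals
$0<\eta\leq1\leq L$ and a function $g:[0,1]^2\rightarrow\R$ with $L$-Lipschitz gradient. Both $g$ and $\nabla g$ are given by
circuits that can be evaluated on rational points in polynomial time. The task is to find $\lambda\in[0,1]^2$ such that, for
$k=1,2$,
\begin{equation}\label{sol}
\lambda_k>0\ \Rightarrow\ \partial_kg(\lambda)\leq\eta,\qquad\qquad \lambda_k<1\ \Rightarrow\ \partial_kg(\lambda)\geq-\eta .
\end{equation}
Fix such an instance, and let $F(\lambda)=g(\lambda)+L|\lambda|^2$.

To prove Theorem \ref{th3}, we first build a network whose gradients approximate $\nabla F$, however its nearly undecided
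gates are resolved. For $\theta\in[0,1]^m$, replace each gate by the linear rule $u_i=\theta_ia_i$. Every quantity in the
network then becomes affine in $\lambda$, and we call its gradient its {\em $\theta$-gradient}. We say that $\theta$ is {\em
$\kappa$-consistent} at $\lambda$ if $\theta_i=1$ whenever $a_i^*>\kappa$, and $\theta_i=0$ whenever $a_i^*<-\kappa$.

\begin{lemma}\label{le_net}
In polynomial time we can construct a network and a rational $\kappa\in(0,1)$ with the following property. For every
$\lambda\in[0,1]^2$ and every $\theta$ that is $\kappa$-consistent at $\lambda$, the $\theta$-gradient of the output is within
distance $\eta/4$ of $\nabla F(\lambda)$.
\end{lemma}
\begin{proof}
Choose the least $n$ with $h=2^{-n}\leq\eta/(40L)$, and put $\kappa=h^2/100$. A {\em center} is a point
$((j_1+\frac12)h,(j_2+\frac12)h)$ with $j\in\mathbb Z^2$. Compute an integer $C\geq\max|F|+2L$ from $g(0)$, $\nabla g(0)$ and
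$L$.

For a center $y$ in the square, round the coefficients of the tangent plane of $F$ at $y$ to fixed-point numbers. Use enough
bits that its values on the square change by at most $Lh^2/8$, and its gradient by at most $Lh$. Call the result $T_y$. For a
center outside the square, let $T_y=-C$.

At $\lambda$, the function $F$ exceeds its tangent plane at $y$ by between $\frac12L|\lambda-y|^2$ and
$\frac32L|\lambda-y|^2$. Hence
\begin{align}
T_y(\lambda)&\geq F(\lambda)-\tfrac78Lh^2 &&\mbox{if $y$ is a center in the square nearest to $\lambda$,}\label{near}\\
T_y(\lambda)&\leq F(\lambda)-\tfrac{15}8Lh^2 &&\mbox{if $\|\lambda-y\|_\infty\geq2h$, or $y$ is outside the square.}\label{far}
\end{align}

Split the centers into $64$ classes according to $r=j\bmod8\in\{0,\dots,7\}^2$. We build one subnetwork for each class. For
$k=1,2$ let
\[
t_k=\frac{\lambda_k-(r_k+\frac12)h}{8h}+\frac32\ \in\ (0,2^n).
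\]
The centers of class $r$ are the points where $t_1,t_2\in\mathbb Z+\frac12$. Let $y$ be one nearest to $\lambda$, and let
$d_k=|\lambda_k-y_k|$. Applying $x\mapsto|x-2^i|$ to $t_k$ for $i=n-1,\dots,0,-1$ gives $d_k/(8h)$. So a network computes
$d_k$ exactly on the whole square.

\begin{claim}
There is a network of polynomial size whose output $A_r$ has value $T_y(\lambda)$ and $\theta$-gradient $\nabla T_y$, whenever
$d_1,d_2\leq3h$ and $\theta$ is $\kappa$-consistent at $\lambda$.
\end{claim}
\begin{proof}
Here $t_k$ is at distance at least $1/8$ from every integer. We extract the bits of $\lfloor t_k\rfloor$, starting with the
highest. Let $x$ be the current remainder minus $2^i$. Then bit $i$ is $(8x+\frac12)^+-(8x-\frac12)^+$, and we subtract $2^i$
times this bit from the remainder. Both gate inputs have the same sign and absolute value at least $1/2$. So the bit is correct
and has $\theta$-gradient zero.

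These bits determine $y$. A Boolean circuit of polynomial size computes from them the bits of the three coefficients of $T_y$,
in two's complement. We simulate it with $1-b$ and $(b+b'-1)^+$. All values obtained in this way have $\theta$-gradient zero.

Finally, for a bit $b$ we have $b\lambda_k=(\lambda_k+1-3(1-b))^+-b$. The input of this gate has absolute value at least $1$,
so the $\theta$-gradient is $b$ times the $k^{th}$ unit vector. Now $T_y(\lambda)$ is a fixed linear combination of bits and
such products. \qed
\end{proof}

The coefficients of this network give a bound $A_r\leq C'$ on the whole square, with $C'>0$ of polynomial bit length. Put
\[
V_r=A_r-\frac{2(C+C')}{h}\sum_{k=1,2}\Big(d_k-\frac{5h}2\Big)^+ .
\]
Call $r$ {\em near} if $d_1,d_2<2h$ and $y$ lies in the square. In this case both new gates have inputs below $-\kappa$. So
$V_r=T_y(\lambda)$, with $\theta$-gradient $\nabla T_y$. As $\nabla F$ is $3L$-Lipschitz, this gradient is within
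$Lh+3L\cdot2\sqrt2h\leq\eta/4$ of $\nabla F(\lambda)$.

If $r$ is not near, then $V_r\leq F(\lambda)-\frac{15}8Lh^2$. Indeed, if $d_1,d_2\leq3h$ this follows from the claim and
(\ref{far}), and otherwise $V_r\leq-C$. Together with (\ref{near}), this shows that every class that is not near has
$V_r\leq\max_{r'}V_{r'}-Lh^2$.

Number the classes $1,\dots,64$. Let $M_1=V_1$ and $M_j=M_{j-1}+(V_j-M_{j-1})^+$, and output $M_{64}$. The $\theta$-gradient
of $M_j$ is a convex combination of those of $M_{j-1}$ and $V_j$. By consistency, each of the two has positive weight only if
its value is at least $M_j-\kappa$. By induction, the $\theta$-gradient of $M_{64}$ is a convex combination of those of the
$V_r$ with $V_r\geq M_{64}-64\kappa$. Since $64\kappa<Lh^2$, all these classes are near. \qed
\end{proof}

For this network, put $\epsilon=\min(\kappa\delta^m/K^2,\ 1/(2L))$ and $B_i=(2W)^i$. Consider the function
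\[
f(z)=E(z)+\epsilon\,(o-L|\lambda|^2)\quad\mbox{ on the box }\quad X=\{z\ |\ \lambda\in[0,1]^2,\ 0\leq u_i,v_i\leq B_i\}.
\]
By Lemma \ref{le_energy}, $f$ is strictly convex in $(u,v)$, and $f+|\lambda|^2$ is convex. Let $\Phi(\lambda)$ be the
minimum of $f$ over $(u,v)$.

\begin{lemma}\label{le_phi}
$\Phi$ is continuously differentiable, and $|\nabla\Phi-\epsilon\nabla g|\leq\epsilon\eta/4$ on $[0,1]^2$.
\end{lemma}
\begin{proof}
The minimizer $(u,v)$ is unique and depends continuously on $\lambda$. So $\Phi$ is continuously differentiable, and
$\nabla\Phi$ equals $\nabla_\lambda f$ at the minimizer.

On $X$ we have $|a_i|\leq B_i/2$. Hence $v_i=a_i^-$ at the minimizer. The derivative of the $i^{th}$ bracket of
(\ref{energy}) with respect to $a_i$ is then $2(a_i^+-u_i)$. Define $p_i$ and $s_i$ by
\[
\epsilon p_i=\epsilon\frac{\partial o}{\partial u_i}+\sum_{l>i}2\delta^l(a_l^+-u_l)\frac{\partial a_l}{\partial u_i},
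\qquad s_i=\frac{\epsilon p_i}{2\delta^i}.
\]
Then $\partial f/\partial u_i=2\delta^i(u_i-a_i+s_i)$, so $u_i$ is the projection of $a_i-s_i$ on $[0,B_i]$.

We show by downward induction on $i$ that $a_i^+-u_i=\theta_is_i$ for some $\theta_i\in[0,1]$. If this holds for all larger
indices, then
\begin{equation}\label{back}
p_i=\frac{\partial o}{\partial u_i}+\sum_{l>i}\theta_lp_l\frac{\partial a_l}{\partial u_i}.
\end{equation}
Thus $|p_i|\leq W(1+\sum_{l>i}|p_l|)$, which gives $|p_i|\leq(1+W)^{m}\leq K$ and $|s_i|\leq\kappa/K$. So the bound $B_i$ is
not active, and $u_i=(a_i-s_i)^+$. This yields the required $\theta_i$. We may take $\theta_i=1$ if $a_i>\kappa/K$, and
$\theta_i=0$ if $a_i<-\kappa/K$.

By the third part of Lemma \ref{le_energy} with $e=\kappa/K$, this $\theta$ is $\kappa$-consistent at $\lambda$. Finally,
\[
\nabla_\lambda f=\epsilon\Big(\nabla_\lambda o+\sum_l\theta_lp_l\nabla_\lambda a_l\Big)-2\epsilon L\lambda .
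\]
Equation (\ref{back}) is the chain rule for the linear network $u_i=\theta_ia_i$. So the bracket is the $\theta$-gradient of
the output. Lemma \ref{le_net} and $\nabla F=\nabla g+2L\lambda$ complete the proof. \qed
\end{proof}

Let $\rho=\epsilon\eta/(8L)$. The next lemma serves all three classes of Theorem \ref{th3}.

\begin{lemma}\label{le_round}
Suppose that $z^*=(\lambda^*,u^*,v^*)\in X$ satisfies
\begin{equation}\label{prox}
f(z^*)\leq f(z)+|\lambda-\lambda^*|^2+\rho^2\qquad\mbox{for all }z=(\lambda,u,v)\in X .
\end{equation}
Round the coordinates of $\lambda^*$ that are below $\rho$ to $0$, and those above $1-\rho$ to $1$. The result satisfies
(\ref{sol}).
\end{lemma}
\begin{proof}
From (\ref{prox}), $\Phi(\lambda^*)\leq\Phi(\lambda)+|\lambda-\lambda^*|^2+\rho^2$ on the square. Suppose
$\lambda_k^*\geq\rho$ and $\partial_kg(\lambda^*)>3\eta/4$, and decrease $\lambda^*_k$ by $\rho$. By Lemma \ref{le_phi},
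along this segment
\[
\partial_k\Phi>\epsilon(3\eta/4-L\rho-\eta/4)\geq3\epsilon\eta/8\geq3\rho .
\]
So $\Phi$ drops by more than $3\rho^2$, while it can drop by at most $2\rho^2$. Hence $\lambda_k^*\geq\rho$ implies
$\partial_kg(\lambda^*)\leq3\eta/4$. Symmetrically, $\lambda^*_k\leq1-\rho$ implies $\partial_kg(\lambda^*)\geq-3\eta/4$. The
rounding changes $\nabla g$ by at most $\sqrt2L\rho\leq\eta/4$. \qed
\end{proof}

It remains to express a convex quadratic by linear constraints, up to an exponentially small error.

\begin{lemma}\label{le_lp}
Let $G$ be a convex quadratic on a box $Y$, and let $\zeta>0$. In time polynomial in their bit lengths, we can construct a
polytope $\hat Y$ of pairs $(z,w)$ that projects onto $Y$, and an affine function $\ell$, such that for all $z\in Y$,
\[
G(z)\ \leq\ \min\{\ell(z,w)\ |\ (z,w)\in\hat Y\}\ \leq\ G(z)+\zeta .
\]
\end{lemma}
\begin{proof}
By $F_3$, $G$ is an affine function plus positive multiples of squares of affine functions. After rescaling and shifting, the
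latter take values in $[0,1]$ on $Y$. So it suffices to represent $w_0^2$ for $w_0\in[0,1]$, with error $4^{-N}$ and $O(N)$
constraints.

Let $T(w)=\min(2w,2-2w)$. Impose $0\leq w_j\leq T(w_{j-1})$ for $j=1,\dots,N$, and let $\ell=w_0-\sum_{j\geq1}4^{-j}w_j$. The
function $\omega(w)=w(1-w)$ satisfies $4\omega(w)=T(w)+\omega(T(w))$, and $w+\omega(w)$ increases on $[0,1]$. So
$4\omega(w_{j-1})\geq w_j+\omega(w_j)$, with equality if $w_j=T(w_{j-1})$. Combining these inequalities gives
$\ell\geq w_0^2+4^{-N}\omega(w_N)$, with equality if $w_j=T(w_{j-1})$ for all $j$. \qed
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}}: \\
For membership, compute in $\CLS$ a feasible point whose KKT equation holds up to an error of $2^{-poly(\mathcal L)}$, with
multipliers supported on its set $I$ of tight constraints. Minimizing the $\ell_\infty$-error over all feasible points tight
on $I$, and all multipliers supported on $I$, is a linear program. Its value is at most $2^{-poly(\mathcal L)}$, hence zero by
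$F_2$ for a large enough polynomial. Its solution is an exact KKT point.

For hardness, by Lemma \ref{le_round} it suffices to obtain (\ref{prox}) from any KKT point. Let $G=f+|\lambda|^2$, which is
convex, and note that
\begin{equation}\label{shift}
G(z)-2\lambda^{*T}\lambda+|\lambda^*|^2=f(z)+|\lambda-\lambda^*|^2 .
\end{equation}

\noindent{\bf Class 1.} Take $f$ on $X$. It is convex on the subspace $\lambda=0$, so it has at most two negative eigenvalues.
At a KKT point $z^*$, the convex function (\ref{shift}) has the same value and gradient as $f$. So $z^*$ minimizes it, and
(\ref{prox}) follows.

\vspace{0.2cm}
\noindent{\bf Class 2.} Apply Lemma \ref{le_lp} to $G$ on $X$ with $\zeta=\rho^2/2$, obtaining $\hat X$ and $\ell$. Take the
objective $\ell-|\lambda|^2$ on $\hat X$. A KKT point $(z^*,w^*)$ minimizes $\ell-2\lambda^{*T}\lambda$ on $\hat X$. Hence for
every $z\in X$,
\[
f(z^*)\ \leq\ \ell(z^*,w^*)-|\lambda^*|^2\ \leq\ G(z)+\zeta-2\lambda^{*T}\lambda+|\lambda^*|^2 ,
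\]
and (\ref{shift}) gives (\ref{prox}).

\vspace{0.2cm}
\noindent{\bf Class 3.} In addition, apply Lemma \ref{le_lp} to $|\mu|^2$ on $[0,1]^2$ with error $\zeta'=\rho^4/32$,
obtaining $\hat Y$ and $\ell'$. Take the objective $\ell+\ell'-2\lambda^T\mu$ on $\hat X\times\hat Y$. At a KKT point, the
second block minimizes $\ell'-2\lambda^{*T}\mu$. Comparing with $\mu=\lambda^*$ gives $|\mu^*-\lambda^*|^2\leq\zeta'$. The
first block minimizes $\ell-2\mu^{*T}\lambda$. So it minimizes $\ell-2\lambda^{*T}\lambda$ up to an error of
$2\sqrt2\sqrt{\zeta'}=\rho^2/2$. The computation for Class 2 now gives (\ref{prox}).
\qed
\vspace{10pt}

In a {\em common-interest game on polytopes}, two players choose $x\in P_1$ and $y\in P_2$, and both receive
$x^TMy+c_1^Tx+c_2^Ty$. Its rank is the rank of $M$. Its Nash equilibria are exactly the KKT points of the negated payoff on
$P_1\times P_2$, and this function has $rank(M)$ negative eigenvalues. Theorems \ref{th1} and \ref{th3} give the following.

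\begin{corollary}
A Nash equilibrium of a common-interest game on polytopes is computable in polynomial time at rank one. The problem is
$\CLS$-complete at rank two.
\end{corollary}

\subsubsection{Comparison with Earlier Approaches.}
The function (\ref{energy}) is a variant of the gate penalties of \cite{qp}. That paper also introduced the reading of the
optimality conditions as back-propagation, and took a maximum over shifted grids to hide errors in bit extraction. Its program
also simulates a circuit with two inputs, so a bound like the first part of Lemma \ref{le_energy} may well hold for it. Our
reductions are built on this bound. The network of Lemma \ref{le_net} replaces the ``mesa'' construction of \cite{qp} by
tangent planes of a convexified function.

The scaling argument in Theorem \ref{th2} follows \cite{az,mk}. Polyhedral approximations of logarithmic size go back to
Ben-Tal and Nemirovski \cite{bn}, and the one in Lemma \ref{le_lp} is the sawtooth formulation of \cite{bhh,ya}. Babichenko
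and Rubinstein \cite{br} proved $\CLS$-hardness for common-interest games with multilinear payoffs of degree five. Our
corollary has degree two, but it uses general polytopes and says nothing about products of simplices.

\section{Conclusion}
We have located the point at which local optimization of a quadratic program becomes hard. With one negative eigenvalue the
global problem is already $\mathcal{NP}$-hard, yet a binary search along a monotone path finds an exact local minimizer. With
two, local minimizers are $\mathcal{NP}$-hard to find and KKT points are $\CLS$-complete to find. The latter holds even for
concave and for bilinear objectives of rank two.

For concave objectives of rank two, Theorem \ref{th3} shows that finding a local minimizer is $\CLS$-hard, since every local
minimizer is a KKT point. We do not know whether this special case is $\mathcal{PLS}$-hard.

\end{document}
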